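\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\wt}{\widetilde}
\newcommand{\Gm}{\mathbb G_m}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\begin{document}
\title[The norm principle in type $E_7$]{The norm principle for groups of type $E_7$ over iterated Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field or a local field of characteristic zero, and let $K=k((t_1))\cdots((t_r))$. We prove the norm principle for every group of type $E_7$ over $K$ and every finite extension of $K$. The main tool, valid over any field of characteristic zero, is a norm principle for certain disconnected subgroups of maximal rank. We also prove the norm principle in type $E_7$ over fields of characteristic zero and cohomological $2$-dimension at most $3$, when the Tits algebra has index at most $4$.
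\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All fields in this paper have characteristic zero. Let $f:\mathcal G\to\mathcal T$ be a homomorphism from a connected reductive $K$-group to a torus, and let $L/K$ be a finite extension. The $H^0$-variant of the norm principle is the inclusion $N_{L/K}(f(\mathcal G(L)))\subseteq f(\mathcal G(K))$. By \cite[Section 2]{Soo}, it follows from the next property for the simple factors of $\mathcal G$.

\begin{defi}\textbf{($H^1$-variant of the norm principle)}
Let $G$ be an adjoint semisimple $K$-group and $Z$ the center of its simply connected cover $\wt G$. Let $\delta:G(K)\to H^1(K,Z)$ be the connecting homomorphism; its image is the kernel of $H^1(K,Z)\to H^1(K,\wt G)$. The \emph{norm principle} holds for $G$ over $L/K$ if
\[\cor_{L/K}\,\delta(G(L))\subseteq\delta(G(K)).\]
\end{defi}

Gille \cite{Gil} and Merkurjev \cite{Mer1} proved the norm principle for points that are $R$-equivalent to the identity. Barquero and Merkurjev \cite{BM} proved it for all points, provided that the Dynkin diagram has no component $D_n$ ($n\ge4$), $E_6$ or $E_7$.

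Later work has concentrated on type $D_n$. Bhaskhar, Chernousov and Merkurjev \cite{BCM} showed that, for spinor groups of quadratic forms, the principle passes from the finite extensions of $k$ to $k((t))$. Soofiani \cite{Soo} obtained this ``Hensel's lemma'' for skew-hermitian forms over quaternion algebras. Scavia \cite{Sca} then settled the case of quadratic forms over all fields of characteristic not $2$. In type $E_7$, the only cases we know in the literature come from $R$-triviality, or from vanishing theorems and Hasse principles for $H^1(K,\wt G)$.

Iterating Hensel's lemma, starting from a number field or a local field, reaches all iterated Laurent series fields over it. This suggests the following question.

\medskip
\underline{Question:} Does the norm principle hold in type $E_7$ over these fields?
\medskip

Our main result answers it.

\begin{thm}\label{main}
Let $k$ be a number field or a local field of characteristic zero, and let $K=k((t_1))\cdots((t_r))$ with $r\ge0$. The norm principle holds for every $K$-group of type $E_7$ over every finite extension $L/K$.
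\end{thm}

There is no hypothesis on the Tits index or the Tits algebra, and the cohomological dimension of $K$ is unbounded. The theorem is not a case of the Gille--Merkurjev principle, because over these fields $\delta(G(K))$ can be larger than the image of the $R$-trivial points (Remark \ref{example}). Together with \cite{BM}, \cite{Sca} and \cite[Section 2]{Soo}, it gives:

\begin{coro}
Let $K$ be as in Theorem \ref{main}. The $H^0$-variant of the norm principle holds for every reductive $K$-group that has no factor of type $E_6$ and whose factors of type $D_n$, $n\geq4$, arise from quadratic forms.
\end{coro}

We also record a more elementary result. Its hypothesis on the field holds for the function fields of $p$-adic curves and for the non-real function fields of curves over number fields.

\begin{thm}\label{cd3}
Let $K$ be a field with $cd_2(K)\le3$, and let $G$ be a $K$-group of type $E_7$ whose Tits algebra has index at most $4$. The norm principle holds for $G$ over every finite extension $L/K$.
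\end{thm}

We do not settle type $E_7$ over an arbitrary field.

The difficulty in Theorem \ref{main} is that a point of an anisotropic group reduces to a point of a \emph{disconnected} group over the residue field. A component may have a quadratic point and no rational point, and \cite{BM} says nothing about such components. We treat them using two facts. First, the torsor attached to an involution in the Weyl group is killed by twice an odd number (Lemma \ref{ninety}). Second, in type $A$, a torsor under a maximal torus that dies in the group still dies after doubling (Lemma \ref{double}). To apply these we build a rational maximal torus from a point and its Galois conjugate. Scavia uses a construction of this kind for self-adjoint similitudes.

Section \ref{known} recalls the known norm principles and proves Theorem \ref{cd3}. Section \ref{disc} treats disconnected subgroups. Section \ref{loop} describes groups over $K$ by the loop cocycles of Gille and Pianzola \cite{GP}. Section \ref{red} reduces Theorem \ref{main} to unramified quadratic extensions, and Section \ref{proof} completes the proof.

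\section{Gille's and Barquero--Merkurjev's norm principles}\label{known}

Unless stated otherwise, $G$ is an adjoint group of type $E_7$ over a field $K$, so that $Z=\mu_2$. A tilde denotes the preimage in $\wt G$, and $T$ is the Tits algebra. We put
\[D(K)=\delta(G(K)),\qquad R(K)=\delta(RG(K)),\]
where $RG(K)$ is the group of $R$-trivial points. Both are subgroups of $K^*/K^{*2}$.

We number the Dynkin diagram as in Bourbaki. By \cite{Tit}, if $G$ is isotropic, then either one of the vertices $6,7$ is distinguished, or the index is $E_{7,1}^{66}$. In the latter case $G$ has rank one and anisotropic kernel of type $D_6$. If $M$ is a Levi subgroup of a parabolic $K$-subgroup, then $G(K)$ is generated by $M(K)$ and unipotent elements, so $D(K)=\delta(M(K))$.

\begin{thm}[Gille, {\cite[Theorem A]{Gil}}]\label{gille}
For every finite extension $L/K$ we have $N_{L/K}R(L)\subseteq R(K)$.
\end{thm}

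A connected reductive group is \emph{of type $A$} if all its geometric simple factors are.

\begin{thm}[Barquero--Merkurjev, {\cite[Theorem 1.1]{BM}}]\label{bm}
Let $J$ be a connected reductive $K$-group of type $A$ with center $C$. The kernels of the maps $H^1(-,C)\to H^1(-,J)$ are subgroups, and corestriction preserves them.
\end{thm}

Indeed, this kernel is the image of $J^{ad}(-)$. It is therefore the image of the corresponding kernel for the simply connected cover $J^{sc}$ of $[J,J]$.

\begin{lem}\label{iso}
\begin{enumerate}
\item[(a)] If $\lambda\in D(K)$, then $(\lambda)\cup[T]=0$ in $H^3(K,\mu_2)$.
\item[(b)] If vertex $6$ or $7$ is distinguished, then $D(K)=R(K)$. In the case of vertex $7$, both equal $K^*/K^{*2}$.
\item[(c)] If the index is $E_{7,1}^{66}$ and $T$ is split, then $D(K)=R(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The cup product is the Rost invariant of the image of $\lambda$ in $H^1(K,\wt G)$; see \cite{GQ}.

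(b) If vertex $7$ is distinguished, the coweight $\omega_7^\vee:\Gm\to G$ is defined over $K$, and $\delta(\omega_7^\vee(c))=c$. If vertex $6$ is distinguished, the corresponding Levi subgroup has a factor $SL_1(Q)$ at vertex $7$, where $Q$ is a quaternion algebra equivalent to $T$. By (a), elements of $D(K)$ are reduced norms from $Q$. Vertex $7$ is distinguished over every splitting field of $Q$, so Theorem \ref{gille} applies.

(c) The Levi subgroup $M$ is an extension of $PGO^+(q)$ by $\Gm$, where $q$ is an anisotropic $12$-dimensional form in $I^3K$. By \cite{PTW}, the multipliers of $q$ are generated by norms from quadratic extensions that make $q$ hyperbolic. So $PGO^+(q)(K)/R=1$ by \cite[Theorem 1]{Mer2}, and hence $M(K)/R=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cd3}]
The hypotheses pass to finite extensions, so it suffices to show that $D(K)=R(K)$.

Suppose first that $T$ is split. Then $G$ is defined by a torsor under the split simply connected group; let $\alpha$ be its Rost invariant. Let $\lambda\in K^*$. Since $H^4(K,\mu_2)=0$, every octonion norm form represents $\lambda$. Hence, modulo squares, $\lambda$ is a norm from an extension that kills any prescribed symbol in $H^3(K,\mu_2)$. Repeating this, we kill first the symbols in $6\alpha$ and then those in $3\alpha$ (recall that $12\alpha=0$). An extension of odd degree kills what remains. Thus $\lambda\in N_{E/K}(E^*)K^{*2}$ with $\alpha_E=0$. The group $G_E$ is split by \cite{Gar}, so $\lambda\in R(K)$.

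In general, this case and Theorem \ref{gille} show that $R(K)$ contains $\Nrd(T^*)$. When $T$ has index at most $4$, the kernel of $\lambda\mapsto(\lambda)\cup[T]$ is $K^{*2}\Nrd(T^*)$ by \cite{KLST}. Now apply Lemma \ref{iso}(a).
\end{proof}

\section{The norm principle for disconnected subgroups}\label{disc}

In this section $K$ is arbitrary and $L/K$ is a quadratic extension, with conjugation $g\mapsto g^\iota$. We call $g\in G(L)$ \emph{good} if $N_{L/K}\delta(g)\in D(K)$.

\subsection{Two lemmas on torsors under maximal tori}
Let $S\subset G$ be a maximal $K$-torus. For $w$ in the Weyl group $W(G,S)$, let $P_w\subset N_G(S)$ be the corresponding coset of $S$. If $w$ is Galois invariant, then $\wt P_w$ is a right $\wt S$-torsor over $K$.

\begin{lem}\label{ninety}
If $w$ is Galois invariant and $w^2=1$, then $90\,[\wt P_w]=0$ in $H^1(K,\wt S)$.
\end{lem}
\begin{proof}
Let $\Psi$ be the set of roots $\alpha$ with $w\alpha=-\alpha$. Since $w$ is a product of reflections in orthogonal roots, it lies in $W(\Psi)$, where it is $-1$. So the components of $\Psi$ have type $A_1,D_4,D_6$ or $E_7$, with Coxeter numbers $2,6,10,18$. These all divide $90$.

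Let $G_\Psi\to\wt G$ be the simply connected $K$-group with root system $\Psi$, and let $S_\Psi$ be its maximal torus mapping into $\wt S$. The elements of $G_\Psi$ that invert $S_\Psi$ form an $S_\Psi$-torsor $Y$, which induces $\wt P_w$. It suffices to prove that $90[Y]=0$.

Choose a $K$-point $X$ of the Lie algebra of $G_\Psi$ whose root components $X_\alpha$ are all nonzero. For $n\in Y$ define $u_\alpha(n)$ by
\[\Ad(n)X_\alpha=u_\alpha(n)X_{-\alpha}.\]
Then $u_\alpha(ns)=\alpha(s)u_\alpha(n)$ for $s\in S_\Psi$, and $u_\alpha u_{-\alpha}=1$ by invariance of the Killing form. So $\alpha^\vee(u_\alpha(n))$ depends only on the pair $\pm\alpha$. Let $h_\alpha$ be the Coxeter number of the component containing $\alpha$. The formula
\[\Theta(n)=\prod_{\{\pm\alpha\}\subset\Psi}\alpha^\vee(u_\alpha(n))^{90/h_\alpha}\]
defines a $K$-morphism $Y\to S_\Psi$. In an irreducible simply laced root system with Coxeter number $h$ one has $\sum_{\{\pm\alpha\}}\langle\alpha,x\rangle\alpha^\vee=hx$. Hence $\Theta(ns)=\Theta(n)s^{90}$, so $\Theta$ trivializes $90[Y]$.
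\end{proof}

\begin{lem}\label{double}
Let $J$ be a connected reductive $K$-group of type $A$ with a maximal torus $S$. If $\eta\in H^1(K,S)$ dies in $H^1(K,J)$, then so does $2m\eta$ for every integer $m$.
\end{lem}
\begin{proof}
The class $\eta$ is the fiber over a $K$-point of $J/S$, and this variety is unchanged on passing to $J^{sc}$. By Shapiro's lemma we may therefore assume that $J=SU(B,\tau)$. Here the center $F$ of $B$ is a quadratic \'etale $K$-algebra, possibly split.

The torus $S$ comes from a $\tau$-stable maximal \'etale subalgebra $E\subset B$. The group $H^1(K,S)$ consists of the pairs $(y,c)\in (E^\tau)^*\times F^*$ with $N_{E/F}(y)=c\tau(c)$, modulo the pairs $(\tau(e)e,N_{E/F}(e))$ with $e\in E^*$. A pair dies in $H^1(K,J)$ if and only if it equals $(\tau(b)b,\Nrd b)$ for some $b\in B^*$; see \cite[Section 29]{KMRT}.

So let $\eta=(y,c)$ with $c\in\Nrd(B^*)$. Taking $e=y$ gives $2\eta=(1,c/\tau(c))$. By \cite[Proposition 6.1]{Mer1}, the reduced norms of unitary elements are exactly the quotients $z/\tau(z)$ with $z\in\Nrd(B^*)$; for split $F$ this is clear. Hence $c/\tau(c)=\Nrd v$ with $\tau(v)v=1$, and $b=v^m$ trivializes $2m\eta$.
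\end{proof}

\subsection{Components with a symmetric torus}
Let $H\subset G$ be a connected reductive $K$-subgroup of maximal rank. Let $P$ be a geometric component of $N_G(H)$ that is defined over $K$. Then $\wt H$ is connected and $\wt P$ is a right $\wt H$-torsor. We call a maximal $K$-torus $S\subset H$ \emph{symmetric for $P$} if $P_w\subset P$ for some Galois invariant $w\in W(G,S)$ with $w^2=1$.

\begin{prop}\label{key}
Suppose that $H$ is of type $A$ and that one of the following holds:
\begin{enumerate}
\item[(a)] every maximal $K$-torus of $H$ is symmetric for $P$;
\item[(b)] some maximal $K$-torus of $H$ is symmetric for $P$, and $H^{ad}$ is a product of Weil restrictions of groups $PGL_1(B)$.
\end{enumerate}
Then every $g\in P(L)$ is good.
\end{prop}
\begin{proof}
Put $\mu=N_{L/K}\delta(g)$. We show that $\mu$ dies in $H^1(K,\wt H)$. We write cohomology groups additively, so that $45\mu=\mu$.

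(a) The element $x=g^{-1}g^\iota$ lies in $H(L)$ and satisfies $x^\iota=x^{-1}$. Replacing $g$ by $gh$, with $h$ in the image of $H^{sc}(L)$, preserves $\delta(g)$ and replaces $x$ by $h^{-1}xh^\iota$. Since $H^{sc}(L)$ is dense in $R_{L/K}H^{sc}$, we may assume that $x$ is semisimple. The group $Z_H(x)^0$ is defined over $K$. Let $S$ be a maximal $K$-torus of it. Then $x\in S(L)$, so the coset $gS$ is defined over $K$.

Let $\eta\in H^1(K,\wt S)$ be the class of the preimage $Y$ of $gS$. Its restriction to $L$ is the image of $\delta(g)$. Taking corestrictions, we see that $2\eta$ is the image of $\mu$.

Choose $w$ as in the definition of a symmetric torus. The subvariety $Y\cdot\wt P_w^{-1}$ of $\wt H$ is a right $\wt S$-torsor of class $w(\eta-[\wt P_w])$. So this class dies in $H^1(K,\wt H)$. By Lemma \ref{double}, so does $90\,w(\eta-[\wt P_w])$. By Lemma \ref{ninety} the latter class equals $w(90\eta)$. It is the image of $\mu$, because $w$ fixes $Z$.

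(b) Let $C$ be the center of $\wt H$. An $L$-point $y$ of the $H^{ad}$-torsor $\wt P/C$ has a fiber in $\wt P$, whose class we denote by $\partial y\in H^1(L,C)$. In particular $\partial g$ is the image of $\delta(g)$.

Let $S$ be symmetric, with element $w$. The torsor $\wt P_w/C$ under $\wt S/C$ induces $\wt P/C$, which is trivial over $L$. By Hilbert's Theorem 90, the map $H^1(L,\wt S/C)\to H^1(L,H^{ad})$ has trivial kernel. So $\wt P_w/C$ has an $L$-point $y$.

Let $\mathcal K$ be the kernel of $H^1(K,C)\to H^1(K,\wt H)$. The image of $\cor\partial y$ in $H^1(K,\wt S)$ is $2[\wt P_w]$. Hence $45\cor\partial y\in\mathcal K$ by Lemma \ref{ninety}. The points $y$ and $g$ differ by an element of $H^{ad}(L)$, so $\cor(\partial y-\partial g)\in\mathcal K$ by Theorem \ref{bm}. Therefore $45\cor\partial g\in\mathcal K$, as required.
\end{proof}

\begin{coro}\label{good}
An element $g\in G(L)$ is good in each of the following situations.
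\begin{enumerate}
\item[(i)] We have $g\in P(L)$ and $P^2=H$, the group $H$ is of type $A$, and $g$ normalizes each geometric simple factor of $H$.
\item[(ii)] We have $g\in P(L)$ and $P^2=H$, all factors of $H$ have type $A_1$, and the following holds. If $g$ exchanges two factors, write their simply connected product as $R_{K_2/K_1}SL_1(B)$, where $K_1$ is the field of definition of the pair; then $\cor_{K_2/K_1}B$ has index at most $2$. This is automatic when $K_2=K_1\times K_1$.
\item[(iii)] The element $g$ centralizes an involution in $G(K)$ whose connected centralizer has type $A_7$ or $E_6T_1$.
\item[(iv)] The element $g$ normalizes a $K$-subgroup $\mu_4\subset G$ whose connected centralizer is semisimple.
\end{enumerate}
\end{coro}
\begin{proof}
(i) For any $S$, the elements $w$ with $P_w\subset P$ form a coset of $W(H,S)$. Exactly one of them acts as $1$ on the roots of each factor where $g$ is inner, and as $-1$ on the roots of the other factors. By uniqueness it is Galois invariant. Its square lies in $W(H,S)$ and fixes all roots of $H$, so it is trivial. Apply Proposition \ref{key}(a).

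(ii) If $K_2$ is split, then $B=B_1\times B_2$, and $g$ identifies $B_1$ with $B_2$ over $K_1L$. This proves the last assertion.

By \cite[(16.28)]{KMRT}, the hypothesis gives a quadratic \'etale $K_1$-algebra $E$ with $E\otimes_{K_1}K_2\subset B$. The Galois group acts on the roots $\pm\alpha,\pm\alpha'$ of the corresponding torus through a common sign and the exchange $\alpha\leftrightarrow\alpha'$. So this exchange is Galois invariant. Make such a choice for each Galois orbit of exchanged pairs, and choose arbitrary maximal tori in the remaining factors. The resulting torus is symmetric, and Proposition \ref{key}(b) applies.

(iii) Let $H$ be the connected centralizer and $P=gH$. The centralizer has two components, so $P$ is defined over $K$. Type $A_7$ falls under (i).

In type $E_6T_1$, the connected center $C$ of $\wt H$ is a one-dimensional torus containing $Z$. It maps to $C'=\wt H/[\wt H,\wt H]$ by an isogeny of degree $3$. The groups $H^1(K,C)$ and $H^1(K,C')$ are killed by $2$, so this isogeny identifies them. The image of $\delta(g)$ in $H^1(L,C')$ is the restriction of the class of $\wt P/[\wt H,\wt H]$, so its corestriction vanishes. Thus $N_{L/K}\delta(g)$ dies in $H^1(K,C)$.

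(iv) By the Borel--de Siebenthal classification, the connected centralizer $H$ has type $A_3A_3A_1$. The weight-one space of $\mu_4$ in the Lie algebra is defined over $K$, and geometrically it is
\[\mathfrak g_1=V\otimes V'\otimes U,\qquad \dim V=\dim V'=4,\quad\dim U=2.\]
The Galois group preserves $\mathfrak g_1$. It may therefore exchange $V$ and $V'$, but it does not dualize them. So $H^{ad}$ has the form required in Proposition \ref{key}(b).

A general $K$-point of $\mathfrak g_1$ is a pencil of $4\times4$ matrices with four distinct singular members. It is uniquely a sum $\sum_{i=1}^4v_i\otimes v_i'\otimes u_i$ of four decomposable tensors, and the Galois group permutes the summands. Hence the diagonal torus for the bases $(v_i)$ and $(v_i')$ is defined over $K$. Complete it to a maximal $K$-torus $S$ of $H$.

Let $w_0$ be the automorphism of the roots of $H$ that exchanges the weights of $v_i$ and $v_i'$ for all $i$ and fixes the roots of $A_1$. It is Galois invariant. Conjugation by $g$ sends $\mathfrak g_1$ to $\mathfrak g_1$ or $\mathfrak g_{-1}$, so its outer class on $H$ is represented by one of $\pm1,\pm w_0$. Therefore $P=gH$ is defined over $K$, and $S$ is symmetric for it.
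\end{proof}

\subsection{Number fields and local fields}
The next lemma allows $G$ to have any type.

\begin{lem}\label{arith}
Let $l/k$ be a quadratic extension of number fields or of local fields, and let $G$ be an adjoint $k$-group. Let $H\subset G$ be a semisimple subgroup of maximal rank such that $\pi=\ker(H^{sc}\to\wt H)$ is killed by $2$. If $g\in N_G(H)(l)$ and $P=gH$ is defined over $k$, then $\cor_{l/k}\delta(g)\in\delta(H(k))$.
\end{lem}
\begin{proof}
A class in $H^1(k,\wt H)$ is trivial if it is trivial in $H^2(k,\pi)$ and at every real place; see \cite[Section 4]{San} and \cite[Section 5]{Bor}. The map $H^1(-,Z)\to H^2(-,\pi)$ commutes with corestriction. It sends $\delta(g)$ to the restriction of the image of $[\wt P]$, so it kills $\cor\delta(g)$.

At a real place that becomes complex in $l$, the class $\cor\delta(g)$ vanishes. At a real place that splits in $l$, the point $g$ gives $g_1,g_2\in P(\mathbb R)$. Since $H^1(\mathbb R,Z)$ is killed by $2$, the class is $\delta(g_1^{-1}g_2)$, and $g_1^{-1}g_2\in H(\mathbb R)$.
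\end{proof}

\section{Notations and loop cocycles}\label{loop}

From now on $k$ and $K$ are as in Theorem \ref{main}. Every finite extension of $K$ is a field of the same kind. The absolute Galois group of $K$ is $\Gamma=I\rtimes\Gamma_k$, where $I=\widehat{\mathbb Z}(1)^r$.

Let $J_0$ be a split semisimple $k$-group. By \cite{CGR}, every class in $H^1(K,J_0)$ comes from a finite $k$-subgroup. It is therefore represented by a \emph{loop cocycle} $\phi:\Gamma\to J_0(\bar k)$. We use the following notation.
\begin{itemize}
\item $J$ is the twist of $J_0$, with Galois action $\gamma*x=\phi_\gamma\gamma(x)\phi_\gamma^{-1}$.
\item $A=\phi(I)$. The cocycle relation gives $\gamma*a=a^{c(\gamma)}$ for $a\in A$, where $c$ is the cyclotomic character. So $A$ and its subgroups are finite diagonalizable $K$-subgroups of $J$.
\item $J_k$ is the twist of $J_0$ over $k$ by $\phi|_{\Gamma_k}$, and $\mathcal Z=Z_{J_k}(A)$. Then $\mathcal Z_K=Z_J(A)$, and $\mathcal Z(k)$ is the group of $\Gamma$-fixed points of $J_0(\bar k)$.
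\end{itemize}
The next lemma is a variant of results in \cite{GP}. We include a proof.

\begin{lem}\label{reduction}
\begin{enumerate}
\item[(a)] $J$ is isotropic if and only if $\mathcal Z$ contains $\Gm$ over $k$.
\item[(b)] If $J$ is anisotropic, then $J(K)$ is the product of $\mathcal Z(k)$ and the image of $J^{sc}(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal O\subset\bar K$ be the valuation ring of the rank $r$ valuation. Its residue field is $\bar k$.

(a) One direction is clear. Conversely, a proper parabolic $K$-subgroup of $J$ reduces to a $\Gamma$-stable proper parabolic subgroup of $J_{0,\bar k}$. Its unipotent radical is filtered by $\mathbb Q$-vector spaces, so it has a $\Gamma$-stable Levi subgroup. The sum of the coroots of the unipotent radical is then a nontrivial $\Gamma$-invariant cocharacter. This is a $k$-cocharacter of $\mathcal Z$.

(b) Let $g\in J(K)$ and $\Lambda=\mathrm{Lie}(J_0)\otimes\mathcal O$. Suppose that $\Ad(g)\Lambda\not\subset\Lambda$. Choose $e$ in the maximal ideal such that $e\Ad(g)\Lambda$ lies in $\Lambda$ and has nonzero reduction $\mathfrak n$. The subspace $\mathfrak n$ is $\Gamma$-stable. Its elements are nilpotent, because the eigenvalues of $\mathrm{ad}(e\Ad(g)X)$ lie in $e\mathcal O$ for $X\in\Lambda$. Descending $\mathfrak n\otimes\bar K$, we find a nonzero nilpotent $K$-point of $\mathrm{Lie}(J)$. This contradicts anisotropy.

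So $g\in J_0(\mathcal O)$, and its reduction $g_0$ lies in $\mathcal Z(k)$. The element $g_0^{-1}g$ has a unique lift to $J_0^{sc}(\mathcal O)$ that reduces to $1$. By uniqueness this lift is $\Gamma$-invariant.
\end{proof}

\begin{lem}\label{list}
Suppose that $J$ is adjoint and anisotropic, and let $1\ne a\in A$.
\begin{enumerate}
\item[(a)] In type $E_7$, the element $a$ has order $2,3,4$ or $6$, and $Z_J(a^2)$ is connected. If $a$ has order $3$, then $Z_J(a)$ is connected of inner type $A_2A_5$. If $a$ has order $2$, then either $Z_J(a)$ is connected of type $A_1D_6$, or its identity component has type $A_7$ or $E_6T_1$.
\item[(b)] If $J_0=PGO^+_{12}$, then a lift of $a$ to $SO_{12}$ has, up to sign, one of the following lists of multiplicities of the eigenvalues $1,-1,i,-i$:
\[
\begin{array}{lll}
\mathrm{(1)}\ (8,4,0,0),&\mathrm{(2)}\ (6,6,0,0),&\mathrm{(3)}\ (10,2,0,0),\\
\mathrm{(4)}\ (0,0,6,6),&\mathrm{(5)}\ (2,2,4,4),&\mathrm{(6)}\ (4,4,2,2).
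\end{array}
\]
\end{enumerate}
\end{lem}
\begin{proof}
The embedding $\mu_n=\langle a\rangle\to J$ is geometrically conjugate to an embedding into a split maximal torus of $J_0$. So $Z_J(a)$ is an inner twist of $Z_{J_0}(\mu_n)$, and its center is diagonalizable. By anisotropy this center is finite, that is, $a$ is quasi-isolated. The lists follow from the classification of quasi-isolated elements \cite{Bon}.

In type $E_7$, the two classes of order $4$ are the exponentials of $\omega_4^\vee/4$ and $(\omega_1^\vee+\omega_6^\vee)/4$. Their squares lift to involutions of $J^{sc}$, so they have type $A_1D_6$.
\end{proof}

\begin{rema}\label{example}
Here is a group with $D(K)\ne R(K)$. Take $k=\mathbb C$ and $r=8$. Let $S$ be a maximal torus of the split adjoint group of type $E_7$, and let $n$ be an involution that inverts $S$. Choose $\phi$ with image $A=S[2]\times\langle n\rangle$. This group is its own centralizer. By Lemma \ref{reduction}, $D(K)$ consists of the characters of $A$ given by commutators in $\wt G$. These are the four characters that are trivial on the image $B$ of $\wt S[2]$.

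By \cite{Mer1}, $R(K)$ is generated by norms from certain finite extensions $E$ over which $G$ is isotropic. Computing the transfer in $I$ shows that a norm from such an $E$ can be a character $\psi\neq1$ only if $\phi(I_E)=\ker\psi$. No root is trivial on $B$. So the only subgroup of index $2$ that contains $B$ and has infinite centralizer is $S[2]$. Thus $|R(K)|\le2$, while $|D(K)|=4$.
\end{rema}

\section{Reduction to unramified quadratic extensions}\label{red}

\subsection{Extensions of odd degree}
In type $D_n$, the reduction to quadratic extensions in \cite{BCM,Soo} uses the norm principles of Knebusch and Scharlau. In type $E_7$ we use the arithmetic of $k$ instead.

Let $p$ be an odd prime, and let $k_p$ be the fixed field of a Sylow $p$-subgroup of $\Gamma_k$. Call a $k_p$-group $Y$ \emph{admissible} if $Y^0$ is split reductive, $\pi_1([Y^0,Y^0])$ is a $2$-group, and $\pi_0(Y)$ is a constant $2$-group. The field $k_p$ contains all roots of unity of $2$-power order. Simply connected groups over it have trivial $H^1$, by the theorems of Kneser, Harder and Chernousov. It follows that $H^1(k_p,Y)=H^1(k_p,Y^0)=1$ for admissible $Y$.

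\begin{lem}\label{adm}
If a finite $2$-group $A$ acts on an admissible group $Y$ by $k_p$-automorphisms, then $Y^A$ is admissible.
\end{lem}
\begin{proof}
An extension of constant $2$-groups over $k_p$ is constant. By induction we may therefore assume that $Y$ is connected and that $A=\langle\theta\rangle$ has order $2$.

Write $Y=(Y^{sc}\times C)/\nu$, where $C$ is the connected center. The group $(Y^{sc})^\theta$ is connected \cite{Ste}. So $\pi_0(Y^\theta)$ is built from subquotients of $\pi_0(C^\theta)$ and $H^1(A,\nu)$, which are constant $2$-groups. By the classification of involutions, the derived group of $(Y^{sc})^\theta$ has a fundamental group of $2$-power order.

It remains to prove splitness. On $Y^{sc}$, the automorphism $\theta$ is geometrically conjugate to a $k_p$-automorphism $\theta_0$ that preserves a split maximal torus and a Borel subgroup containing it. The group $(Y^{ad})^{\theta_0}$ has a split identity component, so it is admissible. The transporter from $\theta_0$ to $\theta$ is a torsor under this group, and hence has a $k_p$-point. So $(Y^\theta)^0$ is split.
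\end{proof}

\begin{lem}\label{odd}
Let $K'/K$ have odd degree. If $\mu\in K^*/K^{*2}$ lies in $D(K')$, then $\mu\in D(K)$.
\end{lem}
\begin{proof}
We may enlarge $K'$ by extensions of odd degree. If vertex $6$ or $7$ becomes distinguished, then $\mu=N_{K'/K}(\mu)\in R(K)$ by Lemma \ref{iso} and Theorem \ref{gille}. Assume that this never happens.

If $G$ is anisotropic, put $J=G$ and $J'=\wt G$. Otherwise $G$ has index $E^{66}_{7,1}$. The center $\Gm$ of its minimal Levi subgroup $M$ is the image of a coroot, so it lifts to $\wt G$. In this case put $J=M/\Gm$ and $J'=\wt M/\Gm$. In both cases $J$ is anisotropic, and for every $E/K$ the group $D(E)$ is the image of $J(E)$ under the connecting map of the double cover $J'\to J$.

Choose a loop cocycle for $J$. We claim that $A$ is a $2$-group. Otherwise, by Lemma \ref{list}, $G$ contains a subgroup of inner type $A_2$. Then $G$ has rank at least $2$ over an extension of $K'$ of degree $1$ or $3$, contrary to our assumption.

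After conjugating and enlarging $K'$, we may assume that its Galois group is $eI\rtimes\Gamma_{k'}$, with $e$ and $[k':k]$ odd. Note that $\phi(eI)=A$. The $k$-group $J'_k$ splits over each $k_p$. By Lemma \ref{adm}, the group $Y=(J'_k)^A$ is admissible over each $k_p$. In particular $\Gamma_k$ acts on the based root datum of $Y^0$ through a $2$-group.

\emph{The group $J$ stays anisotropic over $K'$.} The group $Y^0$ is isogenous to $\mathcal Z^0$, so by Lemma \ref{reduction}(a) it suffices to show that $Y^0$ stays anisotropic over $k'$. This is clear for its central torus. At a finite place, the semisimple anisotropic kernel of $Y^0$ comes from division algebras of $2$-power degree whose centers lie in a Galois $2$-extension. So its local Tits index is unchanged by extensions of odd degree. The same holds at infinite places. Every place of $k$ has an extension of odd local degree to $k'$. The assertion now follows from the Hasse principle for varieties of parabolic subgroups \cite{Har}.

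\emph{Descent.} Regard $\mu$ as a character $\Gamma\to\mu_2$, and put
\[X=\{x\in J'_0(\bar k)\ :\ \gamma*x=\mu(\gamma)x\text{ for all }\gamma\in I\}.\]
Give $X$ the $k$-structure in which $\gamma\in\Gamma_k$ acts by $x\mapsto\mu(\gamma)\,\gamma*x$. The conditions imposed by $I$ and by $eI$ are the same. So $X(k')\ne\emptyset$ by Lemma \ref{reduction}(b), and $X$ is a $Y$-torsor.

By admissibility, every geometric component of $X$ is defined over each $k_p$ and has a $k_p$-point. So $\Gamma_k$ permutes the components through a $2$-group. A component with a $k'$-point is therefore defined over $k$. It is a torsor under the connected group $Y^0$ and has a zero-cycle of degree one. Over a number field or a local field such a torsor is trivial \cite[Section 4]{San}. Thus $X(k)\ne\emptyset$, and $\mu\in D(K)$.
\end{proof}

\begin{coro}\label{quad}
It suffices to prove Theorem \ref{main} for quadratic extensions.
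\end{coro}
\begin{proof}
Let $K'$ be the fixed field of a Sylow $2$-subgroup in a Galois closure of $L/K$. Each factor of $L\otimes_KK'$ is a tower of quadratic extensions of $K'$. So the quadratic case gives $N_{L/K}D(L)\subseteq D(K')$. Apply Lemma \ref{odd}.
\end{proof}

\subsection{Ramified extensions}

\begin{lem}\label{ram}
The norm principle holds for $G$ over every ramified quadratic extension $L/K$.
\end{lem}
\begin{proof}
The field $L$ has residue field $k$, and its inertia group $I_L$ has index $2$ in $I$. A square class of $L$ comes from $K$ if and only if its Kummer character is trivial on $2I$. Such a class has trivial norm. So let $\lambda=\delta(g)\in D(L)$ be a class that does not come from $K$.

Suppose that $G_L$ is anisotropic. By Lemma \ref{reduction}(b) we may take $g\in G_0(\bar k)$ centralizing $\phi(I_L)$. For $\gamma\in2I$ we have $\phi_\gamma=a^2$ with $a\in A$, and $\lambda(\gamma)$ is the commutator of lifts of $g$ and $a^2$ to $\wt G$. This commutator is trivial, since $Z_G(a^2)$ is connected by Lemma \ref{list}. So $\lambda$ comes from $K$, a contradiction.

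Thus $G_L$ is isotropic. Choose $s_2,\dots,s_r\in K^*$ such that the values of $\lambda,s_2,\dots,s_r$ form a basis of the value group of $L$ modulo $2$. Then $H^*(L,\mu_2)$ is free over $H^*(k,\mu_2)$ on the squarefree monomials in these classes. The class $[T_L]$ comes from $K$, so it involves no monomial containing $(\lambda)$. Lemma \ref{iso}(a) therefore forces $[T_L]=0$. By Lemma \ref{iso}(b) and (c) we have $\lambda\in R(L)$, and Theorem \ref{gille} applies.
\end{proof}

\section{Proof of the main theorem}\label{proof}

By Corollary \ref{quad} and Lemma \ref{ram}, we may assume that $L=l((t_1))\cdots((t_r))$ with $[l:k]=2$. We must show that every $g\in G(L)$ is good. We are free to replace $g$ by any element with the same image under $\delta$.

\subsection{Reduction to a subgroup of type $A_1D_6$}
Suppose that $G_L$ is anisotropic. Choose a loop cocycle for $G$, and take $g\in\mathcal Z(l)$ by Lemma \ref{reduction}(b). We use Lemma \ref{list}(a).
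\begin{itemize}
\item If $A=1$, then $g$ is good by Lemma \ref{arith}, applied to $H=G_k$.
\item If $A$ has an element of order $3$, then $g$ is good by Corollary \ref{good}(i).
\item If $A$ has an involution of type $A_7$ or $E_6T_1$, then $g$ is good by Corollary \ref{good}(iii).
\end{itemize}
In the remaining case, $g$ centralizes an involution $a_0\in G(K)$ of type $A_1D_6$.

Suppose that $G_L$ is isotropic. By Lemma \ref{iso}(b) and Theorem \ref{gille}, we may assume that its index is $E_{7,1}^{66}$. The variety of minimal parabolic subgroups is $L$-rational, so some minimal parabolic $L$-subgroup is opposite to its Galois conjugate. Their intersection $M$ is defined over $K$, and we may take $g\in M(L)$. The involution $a_0$ in the center of $M$ is $K$-rational and has type $A_1D_6$.

In both cases we are reduced to the following situation:
\[g\in H(L),\qquad H=Z_G(a_0)=SL_1(Q)\cdot H_6 .\]
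Here $Q$ is a quaternion algebra, $H_6$ is a half-spin group of type $D_6$ that is \emph{anisotropic over $L$}, and the two factors meet in $\langle a_0\rangle$. Geometrically, $\mathrm{Lie}(G)/\mathrm{Lie}(H)$ is the tensor product of the standard representation of $SL_2$ with a half-spin representation.

\subsection{Preparations}
The pair $(G,H)$ is a twist of the split pair by an $H_0$-torsor. Choose a loop cocycle for this torsor. From now on $A\subset H$ denotes the image of $I$ under this cocycle.

A bar denotes the image in $\bar H=H/SL_1(Q)$, which is an inner form of $PGO^+_{12}$. Let $\mathcal Z$ be the centralizer of $\bar A$ in $\bar H_k$. By Lemma \ref{reduction}(b) we may assume that $\bar g\in\mathcal Z(l)$. We speak of the \emph{kind} (1)--(6) of a nontrivial element of $\bar A$, as in Lemma \ref{list}(b).

Write $a\in A$ as $a=qs$, with $q$ in the first factor and $s$ in the second. There is a character $\chi_a:\Gamma\to\langle a_0\rangle$, depending only on $\bar a$, such that
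\[\gamma*q=\chi_a(\gamma)\,q^{c(\gamma)},\qquad\gamma*s=\chi_a(\gamma)\,s^{c(\gamma)}.\]
If $\chi_a=1$, then $\langle s\rangle$ is a diagonalizable $K$-subgroup. In that case $q$ commutes with $A$, as we see by taking $\gamma\in I$. Hence $\chi_{ab}=\chi_b$ for all $b\in A$.

\begin{lem}\label{flex}
If $\chi_a\ne1$, then $q^2=a_0$, and after multiplying $g$ by an element of the image of $H^{sc}(L)$ we may assume that $g$ centralizes $a$.
\end{lem}
\begin{proof}
The elements $\gamma*q$ and $q^{c(\gamma)}$ have the same eigenvalues. If $\chi_a(\gamma)\ne1$, it follows that $q$ has trace zero, so $q^2=a_0$.

If $Q_L$ is a division algebra, apply Lemma \ref{reduction}(b) to $H_L$. Suppose that $Q_L$ is split. By Lemma \ref{reduction}(a) for $PGL_1(Q_L)$, the maximal torus containing the image of $q$ splits over $L$. Each of the two components of its normalizer has $L$-points with any prescribed determinant modulo squares. So, multiplying $g$ by an element of $SL_1(Q)(L)$, we can arrange either $gqg^{-1}=q$ or $gqg^{-1}=a_0q$. We already know that $gsg^{-1}\in\{s,a_0s\}$. Choose the matching sign.
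\end{proof}

An element $b$ of kind (1) has a unique lift to $SO_{12}$ whose $(-1)$-eigenspace $V_b$ has dimension $4$. This lift is fixed by the Galois group and by the centralizer of $b$. Suppose that $b$, $b'$ and $bb'$ all have kind (1). Then $V_b\cap V_{b'}$ has dimension $2$ or $0$. Accordingly, the common eigenspaces of $b$ and $b'$, which we call \emph{blocks}, have dimensions $(6,2,2,2)$ or $(4,4,4)$.

Let $B\subset\bar A$ be a cyclic group or a Klein group as above. Then $\pi_0(Z_{\bar H}(B))$ is constant and killed by $2$. For a Klein group, this holds because the components are distinguished by the determinants on the blocks. For cyclic $B$, Steinberg's connectedness theorem \cite{Ste} embeds the component group in $\Hom(B,Z_6)$, where $Z_6\cong\mu_2^2$ is the center of $Spin_{12}$.

Let $H_B$ be the preimage of $Z_{\bar H}(B)^0$ in $H$. By the last paragraph, $P=gH_B$ is defined over $K$ and $P^2=H_B$.

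\subsection{The five cases}
In each case we assume that the earlier ones do not apply. We use the usual coordinates $e_1,\dots,e_6$ for $D_6$, and we write $\pm\beta$ for the roots of $A_1$. The other roots of $G$ are $\pm\beta/2+\omega$, where $\omega$ runs over the $32$ weights of the half-spin representation.

\medskip
\textbf{Case 1:} \emph{$\bar A$ contains an element of kind (4) or (5), or a Klein group with blocks $(6,2,2,2)$.}

Let $B$ be the corresponding cyclic group or Klein group. The simple factors of $H_B$ have types $A_1$ and $A_5$, or $A_1$ and $A_3$. So $g$ normalizes each of them, and Corollary \ref{good}(i) applies.

\medskip
\textbf{Case 2:} \emph{There is $a\in A$ with $\bar a$ of kind (2), (3) or (6), and $\chi_a\ne1$.}

By Lemma \ref{flex}, $q$ has eigenvalues $\pm i$ and we may assume that $g$ centralizes $a$.

In kinds (2) and (3), the eigenvalues of $s$ in the half-spin representation are $\pm i$. So $a$ is an involution. The number of roots trivial on $a$ is $24+32=56$ in kind (2) and $40+32=72$ in kind (3). Thus $a$ has type $A_7$ or $E_6T_1$, and Corollary \ref{good}(iii) applies.

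In kind (6), we may take $s$ to be the exponential of $(0,0,\frac12,\frac12,\frac14,\frac\varepsilon4)$ with $\varepsilon=\pm1$. Then $a$ has order $4$. The roots trivial on $a$ include $e_1\pm e_2$, $e_3\pm e_4$ and $e_5-\varepsilon e_6$. They also include roots congruent, modulo $e_1,\dots,e_4$, to each of $\frac12(\pm\beta+e_5+\varepsilon e_6)$. These roots span a space of dimension $7$. So $Z_G(a)^0$ is semisimple, and Corollary \ref{good}(iv) applies.

\medskip
\textbf{Case 3:} \emph{There is $a\in A$ with $\bar a$ of kind (2) or (3), and $\chi_a=1$.}

Here $s^2=a_0$ and $\langle s\rangle\cong\mu_4$ over $K$. In kind (3), this subgroup lies in the one-dimensional central torus of $Z_{H_6}(s)^0$. A one-dimensional torus containing $\mu_4$ is split, and this contradicts the anisotropy of $H_6$.

So $\bar a$ has kind (2), and $Z_G(s)^0$ has type $A_1D_3D_3$. Since $gsg^{-1}\in\{s,a_0s\}=\{s,s^{-1}\}$, Corollary \ref{good}(iv) applies.

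\medskip
In the remaining cases, every involution of $\bar A$ has kind (1), and every element of order $4$ has kind (6) and trivial $\chi$. The spaces $V_b$ of distinct involutions meet trivially and are mutually orthogonal. So $\bar A[2]$ has order at most $4$, and its blocks have dimensions $(12)$, $(8,4)$ or $(4,4,4)$.

\medskip
\textbf{Case 4:} \emph{$\bar A$ contains an element $\bar a$ of order $4$.}

\emph{Subcase 4.1: $\bar A$ is cyclic.} Take $B=\bar A$. The connected centralizer of $\bar a$ is the image of $SO_4\times SO_4\times GL_2$, so all factors of $H_B$ have type $A_1$. The factors that $g$ can exchange belong to $\mathcal Z_K$. Hence the algebras $\cor_{K_2/K_1}$ occurring in Corollary \ref{good}(ii) come from finite extensions of $k$. Their exponent divides $2$, so their index is at most $2$. Thus $g$ is good.

\emph{Subcase 4.2: $\bar A$ is not cyclic.} Take $B=\bar A[2]$. Its blocks are $(4,4,4)$, so $H_B$ has type $A_1^7$. Let $b\in A$ have image $\bar b\neq1$ in $B$. The element $\bar a\bar b$ has order $4$, so $\chi_b=\chi_{ab}=1$.

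The two lifts of $\bar b$ to $H_6$ are the images of $(1,-1)$ and $(-1,1)$ in $Spin(V_{\bar b})=SL_2\times SL_2$. Since $\chi_b=1$, the Galois group fixes both lifts. So it does not exchange the two factors of any block. The element $g$ preserves the blocks. Hence Corollary \ref{good}(ii) applies, with each $K_2$ split.

\medskip
\textbf{Case 5:} \emph{$\bar A=\bar A[2]$.}

Let $\delta_6:\bar H(-)\to H^1(-,Z_6)$ be the connecting map of the spinor cover. The preimage of $\mathcal Z^0$ in this cover is the product of the spinor groups of the blocks, modulo a group killed by $2$. It is semisimple, because every block has dimension at least $4$. By Lemma \ref{arith} there is $\bar h\in\mathcal Z^0(k)$ with
\[\delta_6(\bar h)=\cor_{l/k}\delta_6(\bar g),\]
where both sides are computed in $\bar H_k$.

Now compute in $\bar H$ over $K$ and $L$. The class $\delta_6(\bar g)$ acquires an extra component in $\Hom(I,Z_6)$, given by commutators with $\bar A$. This component is a restriction from $K$, so its corestriction vanishes. The extra component of $\delta_6(\bar h)$ is trivial, since $\bar h\in\mathcal Z^0$. Hence $\delta_6(\bar h)=\cor_{L/K}\delta_6(\bar g)$ in $H^1(K,Z_6)$.

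It remains to lift $\bar h$ to $H$. The kernel of $H^{sc}\to H$ is the graph of a homomorphism $\psi:Z_6\to\mu_2\subset SL_1(Q)$. So a point $y$ of $\bar H$ lifts to $H$ if and only if $\psi_*\delta_6(y)$ is a reduced norm from $Q$. This holds for $\bar g$ over $L$. By the norm principle for reduced norms, it holds for $\bar h$ over $K$. Let $h\in H(K)$ be a lift of $\bar h$.

Finally, on points of $H$ the map $\delta$ is the composite of $\delta_6$ with the map induced by $Z_6\cong\ker(H^{sc}\to H)\to Z$. Therefore $\delta(h)=N_{L/K}\delta(g)$, and $g$ is good. This completes the proof of Theorem \ref{main}. \qed

\end{document}
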